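\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,theorem}

\theorembodyfont{\it}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\noindent{\bf Proof: }}
\def\endproof{\hfill$\square$\par\medskip}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1: }}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Generic Pfaffian Systems and \\ Absolute Equivalence to Contact Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a generic analytic Pfaffian system of $s$ equations in more than
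$s^2$ variables is absolutely equivalent to the canonical contact system for
curves, and that it remains so when an arbitrary drift is added. Thus a generic
control-affine system with $n$ states and $r$ controls is flat as soon as
$n>(n-r)^2$. For integral manifolds of dimension $k$ we obtain absolute
equivalence to a contact system when $n\geq ks(s+1)$. If $k$ is large compared
with $s$, this bound is sharp up to a factor of about two: below that, no
formula of any order, in any number of arbitrary functions, integrates a
generic system. Finally, without any genericity assumption on the system, we
show that near almost every point it is absolutely equivalent to the product of
a contact system and a system whose number of variables is bounded in terms of
$s$ and $k$ only.
\end{abstract}

\section*{Introduction}

Let $J^N(\R^k,\R^m)$ be the space of $N$-jets of maps $t\mapsto y(t)$ from
$\R^k$ to $\R^m$. Its coordinates are $t_1,\ldots,t_k$ and $y^a_\kappa$, where
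$1\leq a\leq m$ and $\kappa$ is a multi-index with $|\kappa|\leq N$. This space
carries the \emph{canonical contact system}
\[
dy^a_\kappa-{\textstyle\sum\limits_{j=1}^k}y^a_{\kappa+1_j}\,dt_j=0,
\qquad|\kappa|\leq N-1,
\]
whose solutions are the jets of arbitrary maps. If a Pfaffian system can be
transformed into it, then its solutions are given by formulas that contain
arbitrary functions and finitely many of their derivatives, and no integrals.

For one Pfaffian equation such formulas always exist near generic points, by
the theorem of Pfaff and Darboux. For several equations, the systems that are
locally diffeomorphic to a contact system have been characterized by Bryant for
$N=1$ (see~\cite{bcggg}), by Yamaguchi~\cite{yamaguchi}, and, for curves and in
terms of corank one involutive subdistributions, by Pasillas-L\'epine and
Respondek~\cite{plr}. Such systems are exceptional, because a distribution of
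rank $r$ and corank $s$ in dimension $n$ has at least $rs-n$ functional moduli.

To integrate a system, however, one needs less than a diffeomorphism. It is
enough to have an invertible transformation which is allowed to involve
derivatives. This is Cartan's \emph{absolute equivalence}~\cite{cartan14}. The
question of which systems can be integrated in this way goes back to Monge. In
control theory these systems are called \emph{flat}, and they are linearizable
by dynamic feedback~\cite{flmr}.

Hilbert~\cite{hilbert} found a system that is not flat, and
Cartan~\cite{cartan14} settled the case of rank two (see also~\cite{mr94}).
Charlet, L\'evine, and Marino~\cite{clm} treated control-affine systems of
corank one. Martin and Rouchon~\cite{mr95a,mr95b} proved that controllable
driftless systems of corank two are flat. In the presence of a drift, already a
generic system with four states and two controls has no flat output depending
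on the state and the control~\cite{pomet,ap}. Later sufficient conditions (see
e.g.~\cite{nr} and~\cite{lf}) require certain distributions attached to the
system to be involutive. Moreover, systems that are nonlinear in the control
are generically not flat~\cite{rouchon}. As far as we know, there was no pair
of dimensions with corank $s\geq3$, or with $s\geq2$ and a drift, for which
generic systems were known to be flat.

\medskip

This paper has three aims. The first is to show that, in every corank, flatness
is the generic situation once the number of variables is large enough. For
curves $n>s^2$ suffices (Theorem~\ref{thm-curves}), and for $k$ independent
variables $n\geq ks(s+1)$ suffices (Theorem~\ref{thm-several}). The second is a
converse (Theorem~\ref{thm-converse}). For $k\geq2$ it excludes formulas of
\emph{all} orders, and for large $k$ it locates the threshold within a factor
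of about two. For curves it shows that the threshold is quadratic in $s$ for
each fixed order; we do not prove that $n>s^2$ is necessary. The third aim is a
reduction theorem for systems that are not generic
(Theorem~\ref{thm-reduction}).

As in~\cite{plr}, the geometry is that of involutive subdistributions. Those of
corank one exist only under strong conditions. We use subdistributions of rank
about $ks$, which exist generically. Several ingredients are classical. The
construction of integral manifolds of generic systems is due to
Cartan~\cite{cartan01} and, in the smooth case, to Gromov~\cite{pdr,cc}; the
counting of jets that we use is also found in~\cite{cc}. Elimination along an
involutive subdistribution is a standard step in the construction of flat
outputs (see e.g.~\cite{ss}). The study of the highest derivatives in a formula
is Hilbert's idea~\cite{hilbert}, and it underlies the ruled manifold
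criterion~\cite{rouchon,sluis}. The alternative between high and low rank in
the proof of Theorem~\ref{thm-reduction} is modelled on the one used for
polynomials, for instance in~\cite{ah}.

\medskip

Section~\ref{sec-equivalence} gives the definitions and states the theorems on
generic systems. Section~\ref{sec-involutive} collects what we need about
involutive subdistributions, with proofs in Appendices~\ref{app-A}
and~\ref{app-B}. Section~\ref{sec-reduction} states the reduction theorem.
Section~\ref{sec-proofs} proves the four theorems.

\section{Absolute Equivalence to Contact Systems}
\label{sec-equivalence}

Our study is local, and all objects are $C^\infty$ unless they are said to be
analytic. Let $\cD$ be a distribution of rank $r$ and corank $s=n-r$ on a
manifold $M$ of dimension $n$. We write $\cD=\ker\omega$, where
$\omega=(\omega^1,\ldots,\omega^s)$ has pointwise independent components. Given
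maps $e_1,\ldots,e_k$ from $M$ to $\R^s$, we consider the system
\[
\Sigma:\qquad\omega(\partial_jx)=e_j(x),\quad\text{for }1\leq j\leq k,
\]
for a map $x$ from $\R^k$ to $M$, where $\partial_j=\partial/\partial t_j$. If
$e=0$, the solutions are the maps tangent to $\cD$. If $k=1$, they are the
trajectories of the control-affine system
\[
\dot x=f(x)+u_1g_1(x)+\cdots+u_rg_r(x),
\]
where $\cD=(g_1,\ldots,g_r)$ and $e_1=\omega(f)$. A \emph{velocity} at a point
$p$ is a $k$-tuple $E=(E_1,\ldots,E_k)$ of vectors in $T_pM$ such that
$\omega(E_j)=e_j(p)$. The velocities at $p$ form an affine space. A
\emph{solution through $p$} is a germ of solution with $x(0)=p$, and its
velocity is $(\partial_jx(0))$.

An \emph{explicit solution of order $N$} of $\Sigma$ is a map $\Phi$ from a
non-empty open subset of some $J^N(\R^k,\R^m)$ to $M$, which is a submersion
for each fixed $t$, and such that $\Phi\circ j^Ny$ solves $\Sigma$ for every
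germ $y$ for which it is defined. The number $m$ is arbitrary. We do not ask
that all solutions be obtained, so this is a weak requirement.

Two systems are \emph{absolutely equivalent along} germs of solutions $x_*$ and
$y_*$ if there are transformations
\[
y=\Theta\circ j^{N'}x,\qquad x=\Phi\circ j^Ny,
\]
which exchange $x_*$ and $y_*$, send solutions to solutions, and are inverse to
each other. This is required for the germs of solutions whose jets of some
finite order are close to those of $x_*$ and $y_*$. We regard a contact system
as imposing no equation on $y$. The system $\Sigma$ is \emph{flat along $x_*$}
if it is absolutely equivalent along $x_*$ to a contact system, the map $\Phi$
being an explicit solution. Then $\Theta$ is called a \emph{flat output}. For
$k=1$ the submersion condition is automatic, since the jets of trajectories
form a bundle over $M$ whose projection factors through $\Phi$. We then recover
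the usual notion of flatness.

We say that a property holds for a \emph{generic} distribution at $p$ if it
holds whenever the jet of $\cD$ at $p$, of some fixed order and written in
local coordinates, lies outside a fixed proper algebraic subset. In the first
two theorems this order is one, and nothing is assumed about $e$.

\begin{theorem}[contact systems for curves]
\label{thm-curves}
Let $k=1$, $s\geq2$, and
\[
n>s^2.
\]
Let $\cD$ be analytic and generic at $p$. Then, for every drift, $\Sigma$ is
flat along each trajectory through $p$ whose velocity lies outside a proper
algebraic subset. The flat output $y$ is a function of $(x,\dot x)$, and $x$ is
a function of $(y,\dot y,\ddot y)$. The same holds for smooth $\cD$ if
$n\geq s^2+s$.
\end{theorem}

The hypothesis on $\cD$ is open, so flatness persists under small
perturbations. The proof also shows that a generic drift vanishing at $p$ gives
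a system that is flat at the equilibrium $p$. In the smallest case, it shows
that every analytic control-affine system with five states and three controls
such that $\cD+[\cD,\cD]=TM$ is flat.

\begin{theorem}[several independent variables]
\label{thm-several}
Let $k\geq1$, $s\geq2$, and
\[
n\geq ks(s+1).
\]
Let $\cD$ be analytic and generic at $p$. Then, for every $e$, the system
$\Sigma$ is flat along each solution through $p$ whose velocity lies outside a
proper algebraic subset, and such solutions exist. The flat output $y$ consists
of $n-ks$ functions of $x$, and $x$ is a function of the $1$-jet of $y$. The
same holds for smooth $\cD$ if $n\geq ks(s+1)+s$.
\end{theorem}

In the converse, genericity is a condition on the jet of order $n^2$. It does
not depend on $k$, $m$, $N$, or $e$.

\begin{theorem}[obstructions to explicit solutions]
\label{thm-converse}
Let $\cD$ be generic at $p$. If the restriction of $\Sigma$ to a small enough
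neighborhood of $p$ has an explicit solution of order $N$, then:
\begin{enumerate}
\item $n\geq s^2/N$;
\item $n\geq\frac18\,s^{2-1/k}$, provided that $k\geq2$;
\item $n\geq\frac12\left(k-\frac{s+1}2\right)s(s+1)$.
\end{enumerate}
\end{theorem}

Items (ii) and (iii) do not involve $N$. A generic analytic distribution has
integral manifolds of every dimension $k\leq n/(s+1)$ (see~\cite{cartan01}
and~\cite{cc}). The last two theorems tell us for which of these dimensions the
theorem of Pfaff and Darboux has an analogue.

\begin{corollary}[integral manifolds]
Let $\cD$ be a generic analytic distribution of corank $s\geq2$. The system of
its $k$-dimensional integral manifolds is flat if $k\leq\frac n{s(s+1)}$. It
has no explicit solution, of any order, if $k>\frac{2n}{s(s+1)}+\frac{s+1}2$.
\end{corollary}

For example, ten generic equations in $1100$ variables have integral manifolds
up to dimension $100$. Explicit solutions exist for $k\leq10$ and do not exist
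for $k\geq26$.

\section{Involutive Subdistributions of Small Rank}
\label{sec-involutive}

The \emph{curvature} of $\cD$ at $p$ is the restriction
$\Omega=(\Omega^1,\ldots,\Omega^s)$ of $d\omega$ to $\cD(p)$. Consider, more
generally, a skew-symmetric bilinear map $\Omega$ from a vector space $V$ to
$\R^\sigma$. A subspace $L\subset V$ is \emph{isotropic} if $\Omega(L,L)=0$.
Following Gromov, it is \emph{regular} if the map
\[
V\longrightarrow\operatorname{Hom}(L,\R^\sigma),\qquad
u\longmapsto\Omega(u,\cdot)|_L,
\]
is onto. Every subspace of a regular subspace is regular.

The next result is the version for foliations of the existence theorems of
Cartan and Gromov. It is proved in Appendix~\ref{app-A}.

\begin{lemma}[Cartan, Gromov]
\label{lem-existence}
Let $L\subset\cD(p)$ be isotropic. Assume either that $L$ is regular, or that
$\cD$ is analytic and $L$ contains a regular hyperplane. Then there is, near
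$p$, an involutive subdistribution $\cL\subset\cD$ such that $\cL(p)=L$. If $L$
is regular and $\cD$ depends smoothly on parameters, then $\cL$ can be chosen
to depend smoothly on them.
\end{lemma}

To a velocity $E$ at $p$ we attach the linear map $B_E$ from $\cD(p)$ to
$\R^{ks}$ given by
\[
B_E(v)=\bigl(d\omega(v,E_j)-de_j(v)\bigr)_{1\leq j\leq k}.
\]
If $\omega$ and $e$ are multiplied by an invertible matrix of functions, then
each of the $k$ components of $B_E$ is multiplied by that matrix. The meaning
of $B_E$ is the following. If $X(t,\varepsilon)$ is a family of maps such that
$\partial_\varepsilon X\in\cD$, then
\begin{equation}
\label{eq-variation}
\partial_\varepsilon\bigl(\omega(\partial_jX)-e_j(X)\bigr)
=d\omega(\partial_\varepsilon X,\partial_jX)-de_j(\partial_\varepsilon X).
\end{equation}

A subspace $L\subset\cD(p)$ of dimension $ks$ will be called
\emph{nondegenerate} if there exists $g=(g_1,\ldots,g_k)$ in $\cD(p)^k$ such
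that $v\mapsto(\Omega(v,g_j))_j$ is invertible on $L$. A regular subspace of
dimension $ks$ is nondegenerate. For any $g$ in $\cD(p)^k$ we have
\begin{equation}
\label{eq-affine}
B_{E+g}(v)=B_E(v)+\bigl(\Omega(v,g_j)\bigr)_j.
\end{equation}
Hence, if $L$ is nondegenerate, $\det(B_E|_L)$ is a polynomial in $E$ whose
part of degree $ks$ is non-zero, whatever $e$ is.

The two following results provide such subspaces. They are proved in
Appendix~\ref{app-B}.

\begin{lemma}[generic curvature]
\label{lem-generic}
Let $s\geq2$ and $l=ks$. Let $\sigma\in\{s-1,s\}$ and $l'\in\{l-1,l\}$, and
assume that $r\geq l+l'\sigma$. If $\cD$ is generic at $p$, then $\cD(p)$
contains a nondegenerate subspace $L$ of dimension $l$ which is isotropic for
$(\Omega^1,\ldots,\Omega^\sigma)$, and which contains a subspace of dimension
$l'$ that is regular for $(\Omega^1,\ldots,\Omega^\sigma)$.
\end{lemma}

\begin{lemma}[curvature of high rank]
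\label{lem-high-rank}
Let $\Omega$ be a skew-symmetric bilinear map with values in $\R^\sigma$. If
every non-trivial linear combination of its components has rank at least
$\sigma(2l-1)$, then $\Omega$ has a regular isotropic subspace of dimension
$l$.
\end{lemma}

\section{Reduction of Arbitrary Systems}
\label{sec-reduction}

A large number of variables does not by itself imply flatness, since one can
add variables that occur in no equation to a system that is not flat. We will
see that, for any system, all but a bounded number of variables can be removed.

A \emph{subsystem in $\nu$ variables} of $\Sigma$ is given by a submersion $c$
into $\R^\nu$ and by some independent combinations of the rows of $(\omega,e)$
that are pull-backs by $c$. These rows define a system $\Sigma_0$ on an open
subset of $\R^\nu$. The \emph{product} of $\Sigma_0$ and a contact system is
obtained by adding unknown functions that are subject to no equation.

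\begin{theorem}[reduction to a bounded number of variables]
\label{thm-reduction}
Let $\Sigma$ be any smooth system of corank $s$ with $k$ independent variables.
Near each point $p$ of an open dense subset of $M$, it has a subsystem
$\Sigma_0$ in fewer than $2^{s+2}ks^2$ variables with the following properties.
\begin{enumerate}
\item Along each solution through $p$ whose velocity lies outside a proper
algebraic subset, $\Sigma$ is absolutely equivalent to the product of
$\Sigma_0$ and a contact system.
\item Every solution of $\Sigma_0$ through $c(p)$ is the projection of such a
solution.
\end{enumerate}
If $\Sigma$ is analytic, then so is $\Sigma_0$.
\end{theorem}

Martin and Rouchon~\cite{mr95b} proved that a completely nonholonomic analytic
distribution of corank two defines a driftless control system that is flat at
generic points. This fails in corank three, by the example of Hilbert and
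Cartan. It follows from our theorem that it fails only in bounded dimension. We
have not tried to optimize the bound.

\begin{corollary}[corank three]
\label{cor-three}
Let $\cD$ be a completely nonholonomic analytic distribution of corank three,
without non-zero local characteristic vector fields, on a manifold of dimension
at least $288$. Then the corresponding driftless control system is flat along
some trajectory through each point of an open dense subset.
\end{corollary}

\section{Proof of the Main Theorems}
\label{sec-proofs}

We begin with three lemmas that turn involutive distributions into flat
outputs, and we deduce Theorems~\ref{thm-several} and~\ref{thm-curves}. Three
further lemmas give Theorem~\ref{thm-converse}. The reduction theorem comes
last.

\begin{lemma}[one elimination]
\label{lem-one}
Let $\cL\subset\cD$ be involutive of rank $ks$, and let $w$ be a system of
$n-ks$ independent first integrals of $\cL$. Let $E$ be a velocity at $p$ such
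that $B_E$ is invertible on $\cL(p)$. Then each germ $y$ with $y(0)=w(p)$ and
$\partial_jy(0)=dw(E_j)$ equals $w\circ x$ for a unique solution $x$ through
$p$. The system is flat along this solution, with flat output $w$ and $N=1$.
\end{lemma}

\proof
Complete $w$ to coordinates $(w,z)$, with $z\in\R^{ks}$. Since $\omega$
vanishes on $\cL$, we have $\omega=A(w,z)\,dw$ for a matrix $A$ of rank $s$.
Thus $\Sigma$ contains no derivative of $z$, and it reads
$F(w,\partial w,z)=0$, where
\[
F(w,\xi,z)=\bigl(A(w,z)\xi_j-e_j(w,z)\bigr)_{1\leq j\leq k}.
\]
At $p$, and for $\xi_j=dw(E_j)$, we have $F=0$ and
$\partial_zF=B_E|_{\cL(p)}$. By the implicit function theorem, $\Sigma$ is
locally equivalent to $z=Z(w,\partial w)$, with $w$ arbitrary. Since $A$ has
rank $s$, the map $\partial_\xi F$ is onto, and hence so is $\partial_\xi Z$.
Therefore $\Phi=(w,Z)$ is a submersion.
\endproof

\proofof{Theorem~\ref{thm-several}}
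Apply Lemma~\ref{lem-generic} with $\sigma=s$, taking $l'=ks-1$ in the analytic
case and $l'=ks$ in the smooth case. The inequality $r\geq l+l'\sigma$ is then
the hypothesis on $n$. Lemma~\ref{lem-existence} gives an involutive
$\cL\subset\cD$ with $\cL(p)=L$. As $L$ is nondegenerate, the equation
$\det(B_E|_L)=0$ defines a proper algebraic subset of the velocities. Outside
it, Lemma~\ref{lem-one} gives flatness.

For any $E$ outside this subset, the same lemma provides a solution whose
velocity $E'$ is congruent to $E$ modulo $L$. Since $L$ is isotropic,
relation~(\ref{eq-affine}) gives $B_{E'}|_L=B_E|_L$. Hence $E'$ is outside the
subset too.
\endproof

To reach the bound $n>s^2$ we use an involutive distribution that is not
contained in $\cD$, but meets it in corank one.

\begin{lemma}[two eliminations]
\label{lem-two}
Let $k=1$ and $s\geq2$. Let $\cG$ be an involutive distribution of rank $s+1$
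such that $\cH=\cG\cap\cD$ has constant rank $s$. Let $x_*$ be a trajectory
through $p$, with velocity $E$, such that $B_E$ is invertible on $\cH(p)$. Then
$\Sigma$ is flat along $x_*$, with $N'=1$ and $N=2$.
\end{lemma}

\proof
Choose coordinates $(w,z)\in\R^{r-1}\times\R^{s+1}$ such that $\cG=\ker dw$.
The restriction of $\omega$ to $\cG$ has rank one. We can therefore choose the
generators so that $\omega'=(\omega^1,\ldots,\omega^{s-1})$ vanishes on $\cG$,
and $\cH$ is the kernel of $\omega^s$ in $\cG$. Write $\omega'=A(w,z)\,dw$ and
$e=(e',e^s)$. The first $s-1$ equations are $F(w,\dot w,z)=0$, where
\[
F(w,\xi,z)=A(w,z)\xi-e'(w,z).
\]

At $p$, and for $\xi=dw(E)$, the restriction of $\partial_zF$ to $\cH(p)$
consists of the first $s-1$ components of $B_E$. It has therefore rank $s-1$.
It follows that, for each nearby $(w,\xi)$, the equation $F=0$ defines a
surface in the leaf of $\cG$, and that $\cH$ cuts out a line field on this
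surface. Rectify this line field on the manifold $\{F=0\}$. We obtain
coordinates $(w,\xi,\eta,\tau)$ on that manifold, with $\eta$ and $\tau$
scalar, in which its projection $x=\chi(w,\xi,\eta,\tau)$ to $M$ satisfies
\[
0\neq\partial_\tau\chi\in\cH.
\]

The curves close to $x_*$ that satisfy the first $s-1$ equations correspond
bijectively to arbitrary curves $(w,\eta,\tau)$, through
$x=\chi(w,\dot w,\eta,\tau)$. Because $\omega^s(\partial_\tau\chi)=0$, the last
equation does not contain $\dot\tau$. It reads
\[
\Psi:=\omega^s\bigl(\partial_w\chi\,\dot w+\partial_\xi\chi\,\ddot w
+\partial_\eta\chi\,\dot\eta\bigr)-e^s(\chi)=0.
\]
Apply~(\ref{eq-variation}) to the family obtained from $x_*$ by replacing
$\tau(t)$ by $\tau(t)+\varepsilon$. We find that $\partial_\tau\Psi$, at the
jet of $x_*$, is the last component of $B_E(\partial_\tau\chi)$. The other
components vanish, since $\partial_\tau\chi$ is tangent to the surface. As
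$B_E$ is injective on $\cH(p)$, we conclude that $\partial_\tau\Psi\neq0$.

The last equation is thus equivalent to
$\tau=T(w,\dot w,\ddot w,\eta,\dot\eta)$, and $y=(w,\eta)$ is subject to no
equation. Finally, $\eta$ is a function of $(x,\dot w)$, and $x$ is a function
of $(y,\dot y,\ddot y)$.
\endproof

\begin{lemma}[existence of $\cG$]
\label{lem-G}
Let $H\subset\cD(p)$ have dimension $s$ and be isotropic for
$\Omega'=(\Omega^1,\ldots,\Omega^{s-1})$. Assume either that $H$ is regular for
$\Omega'$, or that $\cD$ is analytic and $H$ contains a hyperplane that is
regular for $\Omega'$. Then there is, near $p$, an involutive distribution
$\cG$ of rank $s+1$ such that $\cG\cap\cD$ has constant rank $s$ and equals $H$
at $p$.
\end{lemma}

\proof
On $M\times\R^{s-1}$, with additional coordinates $\mu_a$, consider the
distribution $\tilde\cD$ defined by the forms
\[
\theta^a=\omega^a-\mu_a\omega^s,\quad\text{for }1\leq a\leq s-1.
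\]
At $(p,0)$ we have $d\theta^a=d\omega^a-d\mu_a\wedge\omega^s$. Choose
$Y\in T_pM$ such that $\omega'(Y)=0$ and $\omega^s(Y)=1$. For $v\in H$ put
\[
\tilde v=v+{\textstyle\sum_a}\,d\omega^a(v,Y)\,
\tfrac\partial{\partial\mu_a}.
\]
Then $d\theta(\tilde v,Y)=0$ and
$d\theta(\tilde v_1,\tilde v_2)=\Omega'(v_1,v_2)=0$. Hence $Y$ and the vectors
$\tilde v$ span an isotropic subspace $\tilde L\subset\tilde\cD(p,0)$, of
dimension $s+1$.

If $H'\subset H$ is regular for $\Omega'$, then the span of $Y$ and of the
lifts of the vectors of $H'$ is regular for $d\theta$. Indeed, we have
$d\theta(u,\tilde v)=\Omega'(u,v)$ for $u\in\cD(p)$, so the values on these
lifts can be prescribed. Adding to $u$ a combination of the
$\partial/\partial\mu_a$ preserves them and changes the value on $Y$
arbitrarily.

By Lemma~\ref{lem-existence}, there is an involutive
$\tilde\cL\subset\tilde\cD$ whose value at $(p,0)$ is $\tilde L$. Take a
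submanifold of $M\times\{0\}$ through $(p,0)$ whose tangent space is a
complement of $H\oplus\R Y$ in $T_pM$. The leaves of $\tilde\cL$ that meet it
form, locally, a manifold of dimension $n$ on which the projection to $M$ is a
diffeomorphism. This manifold is the graph of a map $\mu(x)$. Let $\cG$ be
tangent to the projections of these leaves. The $s-1$ forms
$\omega^a-\mu_a(x)\omega^s$ vanish on $\cG$, while $\omega^s$ does not, and
$\cG(p)=H\oplus\R Y$.
\endproof

\proofof{Theorem~\ref{thm-curves}}
Apply Lemma~\ref{lem-generic} with $k=1$ and $\sigma=s-1$. In the analytic case
take $l'=s-1$. The required inequality is $r\geq s+(s-1)^2$, that is $n>s^2$.
In the smooth case take $l'=s$, which requires $n\geq s^2+s$. We obtain a
nondegenerate subspace $H$ to which Lemma~\ref{lem-G} applies. By
Lemma~\ref{lem-two}, the system is flat along every trajectory through $p$ such
that $\det(B_E|_H)\neq0$, and this polynomial in $E$ is non-zero.
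\endproof

The two statements made after Theorem~\ref{thm-curves} follow. At an
equilibrium we have $E=0$ and $B_0=-de$, which is invertible on $H$ for a
generic drift vanishing at $p$. If $r=3$ and $s=2$, all surjective curvatures
are equivalent under changes of bases, so all of them admit such a subspace
$H$.

\medskip

We turn to the converse. We will show that an explicit solution forces many
coefficients of $\omega$ to vanish in suitable coordinates. Say that $\cD$ has
a \emph{presentation with $q$ functions} on an open set if, in some coordinates
$z$, it is defined there by $s$ forms $\sum_\beta a_{\alpha\beta}\,dz_\beta$
all of whose coefficients, except at most $q$, are identically $0$ or $1$.

\begin{lemma}[counting jets]
\label{lem-count}
If $\cD$ is generic at $p$, then every presentation of $\cD$, on any open
subset of a small enough neighborhood of $p$, has at least $rs-n$ functions.
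\end{lemma}

\proof
In fixed coordinates $x$, the distribution is given by equations
$dx_{r+a}=\sum_{i\leq r}\phi_{ai}\,dx_i$. Put $\ell=n^2$. The $\ell$-jets of
$\phi$ at a point form a vector space of dimension $rs\binom{n+\ell}n$. Suppose
that there is a presentation with $q\leq rs-n-1$ functions. Then this jet is a
rational function of the $(\ell+1)$-jets of the $n$ functions $z_\beta(x)$ and
of the $\ell$-jets of $q$ functions of $x$. The number of these parameters is
\[
n\binom{n+\ell+1}n+q\binom{n+\ell}n
=\Bigl(n+\frac{n^2}{\ell+1}+q\Bigr)\binom{n+\ell}n<rs\binom{n+\ell}n.
\]
There are finitely many ways to place the constant coefficients. Hence all
these jets lie in one proper algebraic subset. If the jet at $p$ is outside it,
then so are the jets at nearby points.
\endproof

Denote by $S^i$ the space of homogeneous polynomials of degree $i$ in
$\zeta_1,\ldots,\zeta_k$. For a subspace $G\subset S^i\otimes\R^m$, put
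\[
\gamma(G)=\dim(\zeta_1G+\cdots+\zeta_kG)-\dim G\geq0.
\]

\begin{lemma}[triangular form]
\label{lem-triangular}
Assume that $\Sigma$ has an explicit solution $\Phi$ of order $N$. Then there
are subspaces $G_i\subset S^i\otimes\R^m$, for $0\leq i\leq N-1$, whose
dimensions $b_i$ add up to $s$, such that on an open subset of the image of
$\Phi$ the distribution $\cD$ has a presentation with
\[
rs-{\textstyle\sum_i}\,b_i^2-{\textstyle\sum_{i\leq j}}\,b_i\,\gamma(G_j)
\]
functions.
\end{lemma}

\proof
On the jet space we consider $1$-forms modulo $dt_1,\ldots,dt_k$. Let $\cF_i$
be spanned by the $dy^a_\kappa$ with $|\kappa|\leq i$, and let $\cF_{-1}=0$.
Identify $\cF_i/\cF_{i-1}$ with $S^i\otimes\R^m$, by sending $dy^a_\kappa$ to
$\zeta^\kappa$ times the $a$-th basis vector. Put
\[
\cV=\Phi^*(T^*M),\qquad\cI=\Phi^*(\cD^\perp).
\]
Since $\Phi$ is a submersion for fixed $t$, these subbundles of $\cF_N$ have
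ranks $n$ and $s$. We restrict ourselves to an open set on which
$\cV_i=\cV\cap\cF_i$ and $\cI_i=\cI\cap\cF_i$ have constant ranks $n_i$ and
$s_i$, and we fix a point $o$ in it. Let
\[
G_i\subset V_i\subset S^i\otimes\R^m
\]
be the images of $\cI_i(o)$ and $\cV_i(o)$. Their dimensions are
$b_i=s_i-s_{i-1}$ and $d_i=n_i-n_{i-1}$.

Let $D_j$ be the total derivative with respect to $t_j$. As $\Phi$ is an
explicit solution, we have $(\Phi^*\omega)(D_j)=e_j\circ\Phi$ identically on
$J^{N+1}$. Cartan's formula gives
\[
\mathrm L_{D_j}\Phi^*\omega=\Phi^*de_j+D_j\,\lrcorner\,\Phi^*d\omega,
\]
and the components of the right-hand side belong to $\cV$. Hence
$\mathrm L_{D_j}$ sends sections of $\cI_i$ to forms with values in
$\cV_{i+1}$. On the terms of highest order it acts as multiplication by
$\zeta_j$. Thus $\zeta_jG_i\subset V_{i+1}$. Since $V_{N+1}=0$, we obtain
\begin{equation}
\label{eq-growth}
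b_N=0\qquad\text{and}\qquad d_{i+1}\geq b_i+\gamma(G_i).
\end{equation}

For each $i$, select $d_i$ of the coordinates $y^a_\kappa$ of order $i$, in
such a way that the corresponding coefficients are linear coordinates on $V_i$.
List the selected coordinates by increasing order as $z_1,\ldots,z_n$. Let $Q$
be the submanifold through $o$ on which $t$ and all other coordinates are
constant. The restriction map $\cV(o)\rightarrow T_o^*Q$ is block triangular,
with invertible diagonal blocks. Hence $\Phi|_Q$ is a local diffeomorphism, and
we can use $z$ as coordinates on an open subset of $M$. In these coordinates,
$\cI_i$ becomes a subbundle of $\cD^\perp$, of rank $s_i$, that is contained in
$(dz_1,\ldots,dz_{n_i})$.

Choose nested sets $P_i\subset\{1,\ldots,n_i\}$, with $s_i$ elements, such that
the coefficients of the $dz_\beta$, for $\beta\in P_i$, are linear coordinates
on $\cI_i$ near $o$. For $\alpha\in P_i\setminus P_{i-1}$, there is then a
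unique section of $\cI_i$ of the form
\[
dz_\alpha+\sum_{\beta\leq n_i,\ \beta\notin P_i}a_{\alpha\beta}(z)\,dz_\beta.
\]
These $s$ forms generate $\cD^\perp$. They give a presentation with
$\sum_ib_i(n_i-s_i)$ functions. Finally, by~(\ref{eq-growth}),
\[
r-(n_i-s_i)=\sum_{j>i}(d_j-b_j)\geq b_i+\sum_{j\geq i}\gamma(G_j).
\]
Multiplying by $b_i$ and summing over $i$ gives the result.
\endproof

If $k=1$ then $\gamma=0$. With several independent variables, each non-zero
$G_i$ contributes. This is why the bounds become independent of the order.

\begin{lemma}[growth of symbols]
\label{lem-symbols}
If $G\subset S^i\otimes\R^m$ has dimension $b\geq1$, then
$\gamma(G)\geq(k-1)b-\binom b2$. If $k\geq2$, then also
$\gamma(G)\geq b^{1-1/(k-1)}$.
\end{lemma}

\proof
Order the monomials of $S^i\otimes\R^m$ lexicographically. The set $A$ of
leading monomials of the elements of $G$ has $b$ elements, and
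$b+\gamma(G)\geq|\zeta_1A\cup\cdots\cup\zeta_kA|$. Each monomial has $k$
multiples of the next degree, and two distinct monomials have at most one of
them in common. The union has therefore at least $kb-\binom b2$ elements, which
is the first inequality.

For the second, we can assume that $m=1$, because the $m$ components give
disjoint sets of monomials and the function $b^{1-1/(k-1)}$ is subadditive on
the positive integers. Identify $A$ with a subset of $\mathbb Z^{k-1}$ by
forgetting the exponent of $\zeta_k$. Then $\zeta_kA$ is identified with $A$,
and $\zeta_jA$, for $j<k$, with its unit translate along the $j$-th axis. This
translate has a point outside $A$ on each line parallel to that axis which
meets $A$. Hence $\gamma(G)\geq|\pi_jA|$, where $\pi_j$ is the projection along
that axis. The inequality of Loomis and Whitney~\cite{lw},
\[
|\pi_1A|\cdots|\pi_{k-1}A|\geq|A|^{k-2},
\]
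completes the proof.
\endproof

\proofof{Theorem~\ref{thm-converse}}
Lemmas~\ref{lem-count} and~\ref{lem-triangular} give
\begin{equation}
\label{eq-main}
n\geq\sum_ib_i^2+\sum_{i\leq j}b_i\,\gamma(G_j),
\qquad\text{where}\quad\sum_{i=0}^{N-1}b_i=s.
\end{equation}
Item (i) follows from the Cauchy--Schwarz inequality.

To prove (ii), put $\beta=2n/s$. By~(\ref{eq-main}), those $b_i$ that exceed
$\beta$ add up to at most $n/\beta=s/2$. The others add up to at least $s/2$,
and they satisfy $\gamma(G_i)\geq b_i\,\beta^{-1/(k-1)}$ by
Lemma~\ref{lem-symbols}. Keeping only their contribution to the second sum
in~(\ref{eq-main}), we get $n\geq\beta^{-1/(k-1)}s^2/8$. Therefore
\[
n^k\geq(s^2/8)^{k-1}\,s/2\geq s^{2k-1}/8^k.
\]

To prove (iii), we can assume that $k\geq(s+1)/2$. Since $b_j\leq s$,
Lemma~\ref{lem-symbols} gives $\gamma(G_j)\geq b_j\,(k-\frac{s+1}2)$. Moreover,
\[
\sum_{i\leq j}b_ib_j=\frac12\Bigl(s^2+\sum_ib_i^2\Bigr)\geq\frac{s(s+1)}2.
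\]
It remains to insert these two inequalities in~(\ref{eq-main}).
\endproof

\proofof{Theorem~\ref{thm-reduction}}
It is enough to prove the statement on some non-empty open subset of any given
open set. We may therefore shrink the domain finitely many times, and in
particular assume that the ranks considered below are constant. We start from
the empty subsystem, with $\nu=0$, and we enlarge it step by step.

Suppose that we have a subsystem in $\nu$ variables $c$. Complete its rows by
$\sigma$ further rows $(\omega',e')$ to a set of generators of $\Sigma$. If
$\sigma=0$, we complete $c$ to a coordinate system, and (i) and (ii) are clear.
Otherwise put $\cK=\ker dc$ and $\cD'=\cK\cap\cD$. Call a non-zero row
$\lambda\in\R^\sigma$ \emph{degenerate} at a point if $\lambda\,d\omega'$ has
rank less than $\sigma(2k\sigma-1)$ on $\cD'$ at that point. The points at
which a degenerate row exists form a closed set. After shrinking, this set is
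either the whole domain or empty.

\medskip

\noindent\emph{Degenerate case:} We can choose a degenerate row $\lambda(x)$
that depends smoothly on $x$ in a smaller open set. Indeed, the skew-symmetric
maps that admit a degenerate row form a semialgebraic set. It is a finite union
of analytic submanifolds, on each of which such a row can be chosen
analytically. In a frame of $\cD'$, the preimages of these submanifolds under
$x\mapsto d\omega'|_{\cD'(x)}$ are locally closed and cover the domain. Thus
one of them has an interior point.

Put $\theta=\lambda\omega'$. We have $d\theta=\lambda\,d\omega'$ on $\cD'$, and
$\cD'$ has corank at most $\sigma$ in $\cK$. Hence $d\theta$ has rank
$2\rho\leq\sigma(2k\sigma+1)-1$ on $\cK$. Darboux's theorem and the Poincar\'e
lemma, applied on the fibers of $c$ with $c$ as a parameter, give
\[
\theta=dz+\sum_{i=1}^\rho p_i\,dq_i+\sum_{i=1}^\nu a_i\,dc_i.
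\]
Among the functions $c_i$, $z$, $p_i$, $q_i$, $a_i$, and $\lambda e'_j$, choose
a maximal independent family that contains $c$. After shrinking, the others are
functions of this family. We have thus added the row $(\theta,\lambda e')$ to
the subsystem, and the new number of variables is at most
\[
2\nu+2\rho+1+k\leq2\nu+4ks^2.
\]
This step occurs at most $s$ times, so that always $\nu\leq(2^s-1)\,4ks^2$. It
preserves analyticity.

\medskip

\noindent\emph{Nondegenerate case:} The forms $\omega'$ are independent on
$\cK$. Otherwise some $\lambda(x)\omega'$ would vanish on the involutive
distribution $\cK$, and $\lambda$ would be degenerate. On each fiber of $c$,
the distribution $\cD'$ has therefore corank $\sigma$. At any point $p$,
Lemma~\ref{lem-high-rank} gives a subspace $L\subset\cD'(p)$, of dimension
$k\sigma$, that is regular and isotropic for $d\omega'$.
Lemma~\ref{lem-existence}, with $c$ as a parameter, extends it to an involutive
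distribution $\cL\subset\cD'$.

Let $\Sigma'$ be the system formed by the rows $(\omega',e')$ alone, and let
$B'_E$ be the corresponding map. Since $L$ is regular in $\cD'(p)$, the
polynomial $\det(B'_E|_L)$ is non-zero on every coset of $\cD'(p)^k$. Where it
does not vanish, we apply Lemma~\ref{lem-one} to $\Sigma'$, with first
integrals of the form $w=(c,y)$. The solutions of $\Sigma'$ then correspond to
arbitrary maps $(c,y)$. The remaining equations of $\Sigma$ say that $c$ solves
$\Sigma_0$. This proves (i).

Now take a solution $c(t)$ of $\Sigma_0$ through $c(p)$. The velocities of
$\Sigma$ that project to its velocity form a coset of $\cD'(p)^k$, because
$\omega'$ is onto on $\cK$. Choose $E$ in this coset such that
$\det(B'_E|_L)\neq0$, and a germ $y(t)$ with value $y(p)$ and derivatives
$dy(E_j)$ at zero. Lemma~\ref{lem-one} gives a solution of $\Sigma$ over
$c(t)$. Its velocity is congruent to $E$ modulo the isotropic space $L$, so it
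has the same determinant. This proves (ii).
\endproof

\proofof{Corollary~\ref{cor-three}}
Apply Theorem~\ref{thm-reduction} with $s=3$, $k=1$, and $e=0$. The subsystem
has fewer than $288$ variables. If it contained all three equations, then
$\ker dc$ would consist of characteristic vector fields, which is excluded. Its
distribution has thus corank at most two. It is completely nonholonomic,
because its preimage under $c$ contains $\cD$. Hence $\Sigma_0$ is flat at
generic points. This is trivial in corank zero, it follows from
Lemma~\ref{lem-one} in corank one (a line field is involutive), and it is the
theorem of Martin and Rouchon in corank two. Items (i) and (ii) of
Theorem~\ref{thm-reduction} give the conclusion.
\endproof

\appendix

\section{Appendix}
\label{app-A}

In this appendix we prove Lemma~\ref{lem-existence}. In the smooth case, the
theorem of Cauchy and Kovalevskaya is replaced by the following special case of
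a theorem of Gromov~\cite[p.~144]{pdr} (see also~\cite[Section~2]{bd}).

\begin{lemma}[Gromov]
\label{lem-gromov}
Let $\cP$ be a smooth differential operator of order one. Assume that, at each
map $\Gamma$ whose $1$-jet lies in a given open set, the linearization of $\cP$
has a right inverse of order zero whose coefficients are smooth functions of
that $1$-jet. Let $\Gamma$ be such a map, and assume that $\cP(\Gamma)$
vanishes to infinite order along a hypersurface. Then the equation $\cP=0$ has,
near this hypersurface, a smooth solution with the same $1$-jet as $\Gamma$
along it.
\end{lemma}

\proofof{Lemma~\ref{lem-existence}}
Identify $M$ with a neighborhood of $p=0$ in $\R^n$. Choose a basis
$v_1,\ldots,v_n$ such that $v_1,\ldots,v_l$ span $L$ and $v_1,\ldots,v_{l-1}$
span a regular subspace. For $0\leq j\leq l$, we construct germs of
diffeomorphisms $\Gamma_j(z_1,\ldots,z_n)$ such that $\Gamma_j(0)=0$,
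$\partial_\alpha\Gamma_j(0)=v_\alpha$ for all $\alpha$, and
\[
\omega(\partial_i\Gamma_j)=0,\quad\text{for }1\leq i\leq j.
\]
Here $\partial_\alpha=\partial/\partial z_\alpha$. The first $l$ coordinate
vector fields of $\Gamma_l$ then span $\cL$. We take $\Gamma_0$ linear.

Suppose that $\Gamma_{j-1}$ is given. Consider the linear equations
\[
\omega(X)=0,\qquad d\omega(X,\xi_i)=0\quad\text{for }i<j,
\]
for a vector $X\in T_xM$. By regularity, they are independent at
$(x,\xi)=(0,v_1,\ldots,v_{j-1})$. By isotropy, $v_j$ solves them there. They
have therefore a local solution $X(x,\xi_1,\ldots,\xi_{j-1})$ that takes the
value $v_j$ at that point, and that is analytic if $\omega$ is. Consider the
Cauchy problem
\begin{equation}
\label{eq-cauchy}
\partial_j\Gamma=X(\Gamma,\partial_1\Gamma,\ldots,\partial_{j-1}\Gamma),
\qquad\Gamma=\Gamma_{j-1}\ \text{ on }\ \{z_j=0\}.
\end{equation}
A solution satisfies $\omega(\partial_j\Gamma)=0$ and, for $i<j$,
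\[
\partial_j\bigl(\omega(\partial_i\Gamma)\bigr)
=\partial_i\bigl(\omega(\partial_j\Gamma)\bigr)
+d\omega(\partial_j\Gamma,\partial_i\Gamma)=0.
\]
Since $\omega(\partial_i\Gamma)$ vanishes for $z_j=0$, it vanishes identically.
In the analytic case, the theorem of Cauchy and Kovalevskaya thus gives
$\Gamma_j$.

In the smooth case, we solve~(\ref{eq-cauchy}) as a formal series in $z_j$, and
we realize this series by a smooth map $\Gamma$, using Borel's lemma. By the
same computation, $\cP(\Gamma)=(\omega(\partial_i\Gamma))_{i\leq j}$ vanishes
to infinite order for $z_j=0$. On vector fields $u$ along $\Gamma$ with values
in $\cD$, the linearization of $\cP$ is
$u\mapsto(d\omega(u,\partial_i\Gamma))_{i\leq j}$. This map is pointwise onto
near zero, because $L$ is regular. Its right inverse of least norm has order
zero and depends smoothly on the $1$-jet of $\Gamma$. Lemma~\ref{lem-gromov}
gives $\Gamma_j$. Parameters are treated as additional independent variables.
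\endproof

\section{Appendix}
\label{app-B}

Here we prove the two algebraic lemmas of Section~\ref{sec-involutive}. Both
proofs construct $L$ by solving successive systems of linear equations. The
hypotheses needed for Theorems~\ref{thm-curves} and~\ref{thm-several} can
therefore be checked from the first Lie brackets of $\cD$ at one point.

\medskip

\proofof{Lemma~\ref{lem-generic}}
In the notation of Lemma~\ref{lem-count}, the curvature is a polynomial
function of the $1$-jet of $\phi$, and it takes all values. It is thus enough
to prove the statement for $\Omega$ outside a proper algebraic subset.

We first construct one example. Write $\R^r=L\oplus U$, and let
$v_1,\ldots,v_l$ be a basis of $L$. We have $\dim U\geq l'\sigma\geq k$. Fix
independent vectors $g_1,\ldots,g_k$ in $U$. A map $\Omega$ that vanishes on
$L\times L$ and on $U\times U$ is given by arbitrary linear forms
$\varphi^a_\alpha=\Omega^a(v_\alpha,\cdot)$ on $U$. Consider the two following
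conditions:
\begin{enumerate}
\item the $l'\sigma$ forms $\varphi^a_\alpha$, with $a\leq\sigma$ and
$\alpha\leq l'$, are independent;
\item the $l\times l$ matrix $\varphi^a_\alpha(g_j)$, whose rows are indexed by
$\alpha$ and whose columns are indexed by $(j,a)$, is invertible.
\end{enumerate}
Each condition defines a non-empty Zariski open set of families $\varphi$.
Hence both hold for some map $\Omega_0$, which has all the required properties.

For each $\alpha\leq l$, choose a subspace $U_\alpha\subset U$, of dimension
$(\alpha-1)\sigma$, on which the forms $\Omega_0^a(v_\beta,\cdot)$, with
$a\leq\sigma$ and $\beta<\alpha$, are independent. This is possible because
$\alpha-1\leq l'$. For a general $\Omega$, define successively
$v_\alpha(\Omega)\in v_\alpha+U_\alpha$ by the square linear systems
\[
\Omega^a\bigl(v_\beta(\Omega),v_\alpha(\Omega)\bigr)=0,
\quad\text{for }a\leq\sigma\text{ and }\beta<\alpha.
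\]
These vectors are rational functions of $\Omega$, defined at $\Omega_0$ and
equal there to $v_\alpha$. Their span is isotropic for
$(\Omega^1,\ldots,\Omega^\sigma)$. Their independence, the regularity of the
span of the first $l'$ of them, and nondegeneracy are guaranteed by the
non-vanishing of certain minors. These minors are rational in $\Omega$ and
non-zero at $\Omega_0$.
\endproof

\proofof{Lemma~\ref{lem-high-rank}}
Let $L$ be a regular isotropic subspace of dimension $j<l$, starting from
$L=0$. The space $P=\{u:\Omega(u,L)=0\}$ contains $L$ and has codimension
$j\sigma$. For each $\lambda\neq0$, the restriction of $\lambda\Omega$ to $P$
has rank at least $\sigma(2l-1)-2j\sigma\geq\sigma$. Its kernel has therefore
codimension at least $\sigma$ in $P$. These kernels are parametrized by a
projective space of dimension $\sigma-1$, so their union is a semialgebraic
subset of positive codimension in $P$.

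Take $v\in P$ outside this union. Then $v\notin L$, and $\Omega(\cdot,v)$ maps
$P$ onto $\R^\sigma$. It follows that $L\oplus\R v$ is regular and isotropic.
\endproof

\end{document}
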